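\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Symmetries of conical shrinking ends]{An elementary proof that a shrinking Ricci soliton inherits the symmetries of its asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschwar and Wang proved that an asymptotically conical shrinking Ricci soliton has an end whose isometry group is that of the cross-section of the cone. We give a short, self-contained proof. A polynomially weighted inequality for the drift Laplacian, obtained by integration by parts, replaces both the parabolic backward uniqueness theorem and the real-analyticity arguments of the original.
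\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinking Ricci soliton}, or \emph{shrinker}, is a connected Riemannian manifold $(M^n,g)$, not necessarily complete, with a function $f$ such that
\begin{equation}\label{eq:soliton}
\Rc+\nabla\nabla f=\frac g2,\qquad R+|\nabla f|^2=f.
\end{equation}
The second equation only fixes the additive constant in $f$. Shrinkers arise as blow-up limits of the Ricci flow, and many of the noncompact examples are conical at infinity.

Kotschwar and Wang showed in \cite{KW15} that the cone determines such a shrinker near infinity, and in \cite{KW19} that it determines the isometry group of a suitable end. Their proof of the second result has two substantial inputs. The backward uniqueness theorem of \cite{KW15}, which rests on two pairs of parabolic Carleman estimates, makes each symmetry of the cone an isometry of some end. To find one end which serves for all symmetries, they then show that the time-slices of a possibly incomplete Ricci flow are real-analytic in a common atlas. In this note we prove their theorem without either input.

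We keep the notation of \cite{KW19}. Given a closed manifold $(\Sigma^{n-1},g_\Sigma)$, write $\Cc_a=(a,\infty)\times\Sigma$, $\hat g=dr^2+r^2g_\Sigma$, and $\rho_\lambda(r,\sigma)=(\lambda r,\sigma)$. An \emph{end} of $M$ is an unbounded component of $M\setminus\Omega$ with $\Omega$ compact. The shrinker is \emph{asymptotic to the cone over $\Sigma$ along the end $V$} if $V$ can be identified with some $\Cc_c$, $c>0$, so that $\lambda^{-2}\rho_\lambda^*g\to\hat g$ in $C^2_{\mathrm{loc}}(\Cc_0)$ as $\lambda\to\infty$. In particular, $\Sigma$ is then connected.

\begin{theorem}[Kotschwar--Wang \cite{KW19}]\label{thm:main}
Let $(M,g,f)$ be a shrinker asymptotic to the cone over $\Sigma$ along $V$. There are $a>0$, an end $W\subset V$ of $M$, and a diffeomorphism $F:W\to\Cc_a$ for which
\[
\Isom(\Sigma,g_\Sigma)\longrightarrow\Isom(W,g|_W),\qquad \gamma\longmapsto F^{-1}\circ(\Id\times\gamma)\circ F,
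\]
is a group isomorphism.
\end{theorem}

In coordinates adapted to $X=\nabla f$, the metrics $g$ and $(\Id\times\gamma)^*g$ agree to infinite order at infinity. Our main observation is that, for $\Delta_f=\Delta-\nabla_X$, the multiplier $\nabla_X$ yields the $L^2$ inequality
\[
\sqrt{\alpha}\,\big\|(f+K)^\alpha U\big\|\le 2\,\big\|(f+K)^\alpha\Delta_fU\big\|,\qquad \alpha\ge4,
\]
on a region which depends only on $g$. Because the weights are polynomial, infinite-order agreement is enough to apply it, and no exponential decay needs to be proved. Letting $\alpha\to\infty$ shows that the metrics coincide on an end independent of $\gamma$. The same argument reproves the main theorem of \cite{KW15}.

Several ingredients are borrowed, although we prove them here in the form we need. The coordinates in Section \ref{sec:normal} come from \cite[Section 2]{KW15}, and the Taylor expansion behind Lemma \ref{lem:decay} also appears in \cite[Section 2]{LYZ}. The parallel vector field used for surjectivity is the idea of \cite[Lemma 4.1]{KW19}. The system in Section \ref{sec:unique} is a stationary form of the PDE--ODE systems of \cite{K10,KW15}, which go back to Alexakis \cite{Alexakis}. The closest precedent for an elliptic approach is the work of Bernstein \cite{Bernstein} on self-shrinkers of the mean curvature flow, based on frequency functions and a Rellich--Ne\v{c}as identity. Deruelle \cite{Deruelle} has used elliptic Carleman estimates for Ricci expanders.

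Apart from the usual evolution equations for curvature, the proof of Theorem \ref{thm:main} quotes two classical facts.
\begin{enumerate}
\item[(A)] A Ricci flow on $N\times[0,1)$ with bounded curvature extends smoothly to $N\times[0,1]$, whether or not it is complete. This is the standard consequence of Shi's local derivative estimates \cite{Shi}; see \cite[Chapter 6]{ChowKnopf} for the passage from those estimates to the limit.
\item[(B)] A distance-preserving surjection between connected Riemannian manifolds is a smooth isometry \cite{MS}.
\end{enumerate}

In the last section we add a short deduction of the global statement in \cite{KW19}.

\begin{corollary}\label{cor:global}
If, in addition, $(M,g)$ is complete and $\pi_1(V)\to\pi_1(M)$ is onto, then $\Isom(\Sigma,g_\Sigma)$ embeds in $\Isom(M,g)$.
\end{corollary}

\section{A normal form for an asymptotically conical end}\label{sec:normal}

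Throughout, $X=\nabla f$. By \eqref{eq:soliton},
\begin{equation}\label{eq:X}
\nabla X=\tfrac12\Id-\Rc,\qquad X(f)=|X|^2=f-R,\qquad \Delta_ff=\tfrac n2-f.
\end{equation}
We say that a shrinker $(\Cc_{r_0},g,f)$ is in \emph{normal form} if $X=\frac r2\partial_r$ and the metrics $g(\tau)=\tau\rho_{1/\sqrt\tau}^*\,g$, $0<\tau\le1$, extend to a smooth solution of
\begin{equation}\label{eq:brf}
\partial_\tau g(\tau)=2\Rc(g(\tau))
\end{equation}
on $\Cc_{r_0}\times[0,1]$ with $g(0)=\hat g$.

\begin{proposition}\label{prop:normal}
Under the hypotheses of Theorem \ref{thm:main}, there are $r_0>0$ and an open embedding $\Psi:\Cc_{r_0}\to V$ such that $(\Psi^*g,\Psi^*f)$ is in normal form. For each $a>r_0$, the set $\Psi(\Cc_a)$ is an end of $M$, and it contains all points of $V\cong\Cc_c$ at which $r$ is sufficiently large.
\end{proposition}

\begin{proof}
Identify $V$ with $\Cc_c$. As $r\to\infty$, we have $|g-\hat g|=o(1)$, $|\nabla-\hat\nabla|=o(r^{-1})$, and $|\Rm|=O(r^{-2})$. Since $\hat\nabla(r\partial_r)=\Id$, \eqref{eq:X} gives $|\nabla(X-\frac r2\partial_r)|=o(1)$. Integrating along rays, we find
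\begin{equation}\label{eq:rough}
|X-\tfrac r2\partial_r|=o(r),\qquad f=R+|X|^2=(1+o(1))\,r^2/4.
\end{equation}
Choose $b>c$ so that $r/4\le X(r)\le r$, $|R|\le1$, and $f\ge2$ on $\Cc_b$. The flow $\varphi_t:\Cc_b\to\Cc_b$ of $X$ then exists for all $t\ge0$, and $X(f)=f-R$ gives $|e^{-t}f\circ\varphi_t-f|\le1$. Since $\Lie_Xg=g-2\Rc$, the metrics $g(\tau)=\tau\varphi_{-\log\tau}^*g$ solve \eqref{eq:brf} for $0<\tau\le1$, and
\[
|\Rm(g(\tau))|_{g(\tau)}\le\frac{C}{\tau f\circ\varphi_{-\log\tau}}\le\frac{C}{f-1}\le\frac{C'}{r^2}.
\]
By (A), this solution extends smoothly to $\tau=0$. By \eqref{eq:brf}, the metric $g_0=g(0)$ satisfies $e^{-C/r^2}g\le g_0\le e^{C/r^2}g$.

We next show that $g_0$ is conical. As $\varphi_t$ preserves $X$, we have $\nabla^{g(\tau)}X=\frac12\Id-\tau\Rc(g(\tau))$, and so $\nabla^{g_0}X=\frac12\Id$. Hence $\Lie_Xg_0=g_0$, and the function $s=2|X|_{g_0}$ satisfies
\[
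g_0(X,\cdot)=\tfrac s2\,ds,\qquad X(s)=\tfrac s2.
\]
It is comparable to $r$ on $\Cc_b$, and \eqref{eq:rough} gives $s/r\to1$ and $|ds-dr|\to0$. For large $r_0$, the sets $\{r_0\le s\le r'\}$ are therefore compact, and the flow of $X$ identifies $\{s\ge r_0\}$ with $[r_0,\infty)\times\Sigma'$, where $\Sigma'=\{s=r_0\}$ and $X=\frac s2\partial_s$. Let $\pi$ be the projection to $\Sigma'$. The tensor $s^{-2}(g_0-ds^2)$ is annihilated by $\Lie_X$ and by contraction with $X$, so it equals $\pi^*g_{\Sigma'}$ for a metric $g_{\Sigma'}$. Thus $g_0=ds^2+s^2g_{\Sigma'}$.

For large $\lambda$, each trajectory issuing from $\Sigma'$ crosses $\{r=\lambda\}$ exactly once, and transversally. So $\pi_\lambda=\pi(\lambda,\cdot):\Sigma\to\Sigma'$ is a diffeomorphism, and
\[
\pi_\lambda^*g_{\Sigma'}=s^{-2}(g_0-ds^2)\big|_{\{r=\lambda\}}\longrightarrow g_\Sigma
\]
uniformly as $\lambda\to\infty$. By the Arzel\`a--Ascoli theorem and (B), a sequence of the $\pi_\lambda$ converges uniformly to a smooth isometry $\Sigma\to\Sigma'$. This isometry identifies $\Cc_{r_0}$ with $\{s>r_0\}$ and defines $\Psi$. Under $\Psi$, the flow $\varphi_t$ becomes $\rho_{e^{t/2}}$ and $g_0$ becomes $\hat g$, as required.

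Finally, if $V$ is a component of $M\setminus\Omega$, then $\{s>a\}$ is a component of the complement of the compact set $\Omega\cup\{s=a\}$. It is unbounded because $s:\{s\ge a\}\to[a,\infty)$ is proper and onto, with bounded gradient. The last assertion follows from $s/r\to1$.
\end{proof}

A tensor field will be called \emph{rapidly decreasing} if it and each of its covariant derivatives is $O(r^{-N})$ for every $N$ as $r\to\infty$.

\begin{lemma}\label{lem:decay}
If $(\Cc_{r_0},g,f)$ is in normal form, then for all $k\ge0$,
\begin{equation}\label{eq:decay}
|\hat\nabla^k(g-\hat g)|+|\nabla^k\Rm|=O(r^{-2-k}),\qquad f=r^2/4+O(1).
\end{equation}
If $(\Cc_{r_0},\tilde g,\tilde f)$ is also in normal form, then $\tilde g-g$ is rapidly decreasing.
\end{lemma}

\begin{proof}
Fix $b>r_0$. For a covariant two-tensor $u$, put $u(\tau)=\tau\rho^*_{1/\sqrt\tau}u$. By scaling,
\[
|\hat\nabla^ku|_{\hat g}(b/\sqrt\tau,\sigma)=\tau^{k/2}\,|\hat\nabla^ku(\tau)|_{\hat g}(b,\sigma).
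\]
For $u=g-\hat g$, the right side is $O(\tau^{1+k/2})$. This proves the bounds on $g-\hat g$, which imply those on the curvature and on $f=R+|X|^2$. Repeated differentiation of \eqref{eq:brf} expresses every $\tau$-derivative of $g(\tau)$ at $\tau=0$ in terms of $\hat g$ alone. So for $u=\tilde g-g$, the right side is $O(\tau^N)$ for every $N$. By \eqref{eq:decay}, the same decay holds with $\nabla$ in place of $\hat\nabla$.
\end{proof}

Theorem \ref{thm:main} reduces to the following uniqueness statement, which we prove in Sections \ref{sec:ineq} and \ref{sec:unique}.

\begin{theorem}\label{thm:unique}
Let $(\Cc_{r_0},g,f)$ be in normal form. There is $a>r_0$ such that every shrinker $(\Cc_{r_0},\tilde g,\tilde f)$ in normal form satisfies $\tilde g=g$ on $\Cc_a$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:unique}]
Pull the shrinker back by $\Psi$ and take $a$ from Theorem \ref{thm:unique}. By \eqref{eq:decay}, $\nabla\nabla r^2=2g+O(r^{-2})$, so after increasing $a$ we have $\nabla\nabla r^2\ge g$ on $\Cc_a$. Put $W=\Psi(\Cc_a)$ and $F=\Psi^{-1}|_W$. We must show that the isometries of $(\Cc_a,g)$ are exactly the maps $\Id\times\gamma$ with $\gamma\in\Isom(\Sigma,g_\Sigma)$.

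Such a map $\phi=\Id\times\gamma$ preserves $\hat g$ and commutes with dilations. Hence $(\phi^*g,\phi^*f)$ is in normal form, and $\phi^*g=g$ on $\Cc_a$.

Conversely, let $\phi\in\Isom(\Cc_a,g)$. We claim that $\phi^*\hat g=\hat g$. By the first identity in \eqref{eq:X}, the field $Z=\phi^*X-X$ is parallel. If $Z=0$, then $\phi$ commutes with $\rho_\lambda$ for $\lambda\ge1$, so it preserves each $g(\tau)$ and their limit $\hat g$.

If $Z\ne0$, fix $p\in\Cc_a$ and follow from $p$ whichever of $\pm Z$ has $dr(\pm Z)\ge0$ there. This curve is a geodesic, along which $(r^2)''\ge|Z|^2>0$. It therefore remains in the complete region $\{r\ge r(p)\}$, exists for all positive time, and tends to infinity. Since $Z$ is Killing, $|\Rm|$ is constant along the curve, and \eqref{eq:decay} forces $\Rm(p)=0$. Thus $g$, and with it each $g(\tau)$, is flat on $\Cc_a$. By \eqref{eq:brf}, $g=\hat g$ there, and the claim holds in this case too.

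Now $r(p)-a$ is the infimum of the $\hat g$-lengths of curves from $p$ which leave every compact subset of $\Cc_a$. So $\phi$ preserves $r$ and its $\hat g$-gradient $\partial_r$. It follows that $\phi=\Id\times\gamma$, and $\gamma$ is an isometry of $g_\Sigma$.
\end{proof}

\section{Two weighted inequalities}\label{sec:ineq}

Let $(\Cc_{r_0},g,f)$ be in normal form. We work on a region $\{r\ge r_*\}$, with $r_*>r_0$, on which $f\ge r^2/8$, and with tensors of rank at most five. For a constant $K>0$ to be chosen, set
\[
w=f+K,\qquad \theta=\frac{|X|^2}{w}=1-\frac{K+R}{w},
\]
and
\[
dm=\frac{dr}{r}\,d\mathrm{vol}_\Sigma,\qquad d\nu=w\,dm,\qquad \|U\|_\alpha^2=\int|U|^2w^{2\alpha}\,d\nu.
\]

\begin{proposition}\label{prop:carleman}
There are $K$, $r_1$, and $C$, depending only on $(g,f)$, such that
\begin{align}
\alpha\|U\|_\alpha&\le2\|\nabla_XU\|_\alpha,\label{eq:hardy}\\
\alpha^{1/2}\|U\|_\alpha+\alpha^{-1/2}\|\nabla U\|_\alpha&\le C\|\Delta_fU\|_\alpha\label{eq:carleman}
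\end{align}
for all $\alpha\ge4$ and all smooth, rapidly decreasing $U$ which vanish for $r\le r_1$.
\end{proposition}

\begin{proof}
All integrands below are rapidly decreasing and vanish for $r\le r_1$, so no boundary terms occur. The measure $dm$ is dilation invariant, so $\int X(u)\,dm=0$ for such functions $u$. Since $X(w)=\theta w$, this gives
\begin{equation}\label{eq:ibp1}
\int X(u)\,w^\beta\,d\nu=-(\beta+1)\int\theta u\,w^\beta\,d\nu.
\end{equation}
The divergence theorem gives
\begin{equation}\label{eq:ibp2}
-\int\la\Delta v,v'\ra\,d\nu=\int\big(\la\nabla v,\nabla v'\ra+\la\nabla_Bv,v'\ra\big)\,d\nu,
\end{equation}
where
\[
B=\nabla\log\frac{d\nu}{d\mathrm{vol}_g}=\frac Xw-\frac{n\nabla r}{r}+\nabla\log\frac{d\mathrm{vol}_{\hat g}}{d\mathrm{vol}_g}.
\]
By \eqref{eq:decay}, $|B|\le C/r$ with $C$ independent of $K$.

We first choose $K$ and $r_1$. By \eqref{eq:X}, any tensor $v$ satisfies
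\begin{equation}\label{eq:commute}
\nabla(\nabla_Xv)=\nabla_X(\nabla v)+\tfrac12\nabla v+\Rc*\nabla v+\Rm*X*v,
\end{equation}
where $*$ denotes a universal linear combination of contractions. Here $|\Rc|=O(r^{-2})$ and $|\Rm||X|=O(r^{-1})$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:pointwise}
\begin{split}
&2\la\nabla v,\nabla(\nabla_Xv)\ra+2\la\nabla_Bv,\nabla_Xv\ra\\
&\qquad\ge X|\nabla v|^2+(1-C_0r^{-2})|\nabla v|^2-|\nabla_Xv|^2-|v|^2
\end{split}
\end{equation}
with $C_0>0$ independent of $K$. Take $K=C_0$. As $r\to\infty$, \eqref{eq:decay} shows that
\[
r^2(1-\theta)\to4K,\qquad wX(\theta)=(K+R)\theta-X(R)\to K.
\]
So we may fix $r_1>r_*$ such that
\begin{equation}\label{eq:theta}
\tfrac12\le\theta\le1-C_0r^{-2}\quad\text{and}\quad X(\theta)\ge0\qquad\text{for }r\ge r_1.
\end{equation}

By \eqref{eq:ibp1},
\begin{equation}\label{eq:radial}
-\int\la\nabla_XU,U\ra\,w^{2\alpha}\,d\nu=(\alpha+\tfrac12)\int\theta|U|^2w^{2\alpha}\,d\nu,
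\end{equation}
and \eqref{eq:hardy} follows because $\theta\ge\frac12$.

For \eqref{eq:carleman}, put $v=w^\alpha U$ and $P=w^\alpha\Delta_fU$. From \eqref{eq:X} we compute
\[
P=\Delta v-\Big(1+\frac{2\alpha}{w}\Big)\nabla_Xv+\frac qw\,v,\qquad q=\alpha\Big(f-\frac n2\Big)+\alpha(\alpha+1)\theta.
\]
We pair each of the three terms of $P$ with $-2\nabla_Xv$ and integrate. For the first, \eqref{eq:ibp2}, \eqref{eq:pointwise}, and \eqref{eq:ibp1} with $\beta=0$ give
\[
-2\int\la\Delta v,\nabla_Xv\ra\,d\nu\ge\int\Big((1-C_0r^{-2}-\theta)|\nabla v|^2-|\nabla_Xv|^2-|v|^2\Big)d\nu,
\]
and the coefficient of $|\nabla v|^2$ is nonnegative by \eqref{eq:theta}. The second term contributes at least $2\int|\nabla_Xv|^2\,d\nu$. For the third, \eqref{eq:theta} gives $X(q)\ge\alpha|X|^2\ge\alpha w/2$, so it contributes
\[
-\int q\,X|v|^2\,dm=\int X(q)|v|^2\,dm\ge\frac\alpha2\int|v|^2\,d\nu.
\]
Adding the three, we obtain
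\[
\int\Big(|\nabla_Xv|^2+\big(\tfrac\alpha2-1\big)|v|^2\Big)d\nu\le-2\int\la P,\nabla_Xv\ra\,d\nu\le\int\big(|\nabla_Xv|^2+|P|^2\big)\,d\nu.
\]
As $\alpha\ge4$, this shows that $\alpha^{1/2}\|U\|_\alpha\le2\|\Delta_fU\|_\alpha$.

To bound the gradient, apply \eqref{eq:ibp2} to $U$ and $w^{2\alpha}U$, and use \eqref{eq:radial}:
\begin{align*}
\|\nabla U\|_\alpha^2&=-\int\big\la\Delta_fU+\nabla_XU+\nabla_{B+2\alpha X/w}U,\,U\big\ra\,w^{2\alpha}\,d\nu\\
&\le\|\Delta_fU\|_\alpha\|U\|_\alpha+2\alpha\|U\|_\alpha^2+C\alpha\|\nabla U\|_\alpha\|U\|_\alpha.
\end{align*}
Hence $\|\nabla U\|_\alpha\le C(\|\Delta_fU\|_\alpha+\alpha\|U\|_\alpha)\le C'\alpha^{1/2}\|\Delta_fU\|_\alpha$.
\end{proof}

\section{Uniqueness on a fixed end}\label{sec:unique}

Let $g$ and $\tilde g$ be as in Theorem \ref{thm:unique}; note that they share the vector field $X$. Take $K$ and $r_1$ from Proposition \ref{prop:carleman} applied to $g$. Regarding curvature as a $(1,3)$-tensor, define
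\[
h=\tilde g-g,\qquad Y=(h,\nabla h,\nabla^2h),\qquad T=\widetilde\nabla\widetilde{\Rm}-\nabla\Rm.
\]
These are rapidly decreasing by Lemma \ref{lem:decay}. In this section, constants $C$ may depend on both metrics, but not on $\alpha$.

\begin{lemma}\label{lem:system}
On $\{r\ge r_1\}$,
\[
|\Delta_fT|\le C(|T|+|Y|),\qquad |\nabla_XY|\le C(|T|+|\nabla T|+|Y|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, the tensors $\tilde g$, $\tilde g^{-1}$, $\Rm$, $\widetilde{\Rm}$, $\nabla X$, and $\Rm\otimes X$ are bounded on this set, as are their covariant derivatives of each order. The difference of the connections is $G=\widetilde\nabla-\nabla=\tilde g^{-1}*\nabla h$, and $\widetilde{\Rm}-\Rm$ is a combination of $\nabla G$ and $G*G$. Therefore
\begin{equation}\label{eq:diff}
|\tilde g^{-1}-g^{-1}|+|G|+|\nabla G|+|\widetilde{\Rm}-\Rm|\le C|Y|.
\end{equation}

Along \eqref{eq:brf} one has the standard equation $(\partial_\tau+\Delta)\nabla\Rm=\Rm*\nabla\Rm$ (see \cite[Section 13]{Hamilton}). The tensor $\nabla\Rm$ is unchanged when the metric is scaled, so along $g(\tau)$ its $\tau$-derivative at $\tau=1$ is $-\Lie_X\nabla\Rm$. Thus
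\[
(\Delta-\Lie_X)\nabla\Rm=\Rm*\nabla\Rm,
\]
and the corresponding equation holds for $\tilde g$ with the same operator $\Lie_X$. Subtracting the two and using \eqref{eq:diff}, we get
\[
|(\Delta-\Lie_X)T|\le|(\widetilde\Delta-\Delta)\widetilde\nabla\widetilde{\Rm}|+C(|T|+|Y|)\le C'(|T|+|Y|).
\]
In the last step we used that each term of $\widetilde\Delta-\Delta$ contains a factor $\tilde g^{-1}-g^{-1}$, $G$, or $\nabla G$. Since $\Lie_XT-\nabla_XT=\nabla X*T$, the first inequality follows.

For the second, let $S=\widetilde{\Rc}-\Rc$. The soliton equations give $\Lie_Xh=h-2S$, which by \eqref{eq:X} reads
\[
\nabla_Xh=-2S+\Rc*h.
\]
Differentiating this twice with the help of \eqref{eq:commute}, we find
\[
|\nabla_XY|\le C(|Y|+|S|+|\nabla S|+|\nabla^2S|).
\]
But $\nabla S=\operatorname{tr}T+G*\widetilde{\Rc}$, where $\operatorname{tr}$ is the Ricci contraction. Together with \eqref{eq:diff}, this gives $|S|+|\nabla S|+|\nabla^2S|\le C(|T|+|\nabla T|+|Y|)$.
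\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $w_0$ be the maximum of $w$ on $A=\{r_1\le r\le r_1+1\}$, and choose $a>r_1+1$ so that $w>w_0$ on $\Cc_a$. This choice does not involve $\tilde g$.

Let $\chi(r)\in[0,1]$ be a smooth function equal to $0$ for $r\le r_1$ and to $1$ for $r\ge r_1+1$. The quantity $E_\alpha=\|\chi T\|_\alpha+\|\chi Y\|_\alpha$ is finite for every $\alpha$. When $\chi T$ and $\chi Y$ are differentiated, the terms containing derivatives of $\chi$ are bounded and supported in $A$, so their norms are at most $Cw_0^\alpha$. For $\alpha\ge4$, Lemma \ref{lem:system} and Proposition \ref{prop:carleman} thus give
\begin{align*}
\alpha^{1/2}\|\chi T\|_\alpha+\alpha^{-1/2}\|\nabla(\chi T)\|_\alpha&\le C(E_\alpha+w_0^\alpha),\\
\alpha\|\chi Y\|_\alpha&\le C\big(E_\alpha+w_0^\alpha+\|\nabla(\chi T)\|_\alpha\big).
\end{align*}
Combining these, we obtain $E_\alpha\le C\alpha^{-1/2}(E_\alpha+w_0^\alpha)$. For all large $\alpha$, then, $E_\alpha\le w_0^\alpha$, and so
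\[
\int_{\Cc_a}|h|^2\Big(\frac w{w_0}\Big)^{2\alpha}d\nu\le1.
\]
Letting $\alpha\to\infty$ shows that $h=0$ on $\Cc_a$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
Analyticity can also be avoided by a reader who prefers to quote \cite[Theorem 2.2]{KW15} in place of Sections \ref{sec:ineq} and \ref{sec:unique}. That theorem shows that the compact group $\Gamma=\Isom(\Sigma,g_\Sigma)$ is the increasing union of the closed subgroups $\Gamma_k=\{\gamma:(\Id\times\gamma)^*g=g\text{ on }\Cc_k\}$, over integers $k>r_0$. By Baire's theorem, $\Gamma_k$ has interior, and hence is open, for large $k$. Compactness then gives $\Gamma_k=\Gamma$ for some $k$.
\end{remark}

\section{The complete case}

Corollary \ref{cor:global} requires two further classical facts. Ricci solitons are real-analytic \cite{Ivey}. Also, if $N$ and $N'$ are real-analytic Riemannian $n$-manifolds, with $N$ connected and simply connected and $N'$ complete, then a local isometry from a connected open subset of $N$ into $N'$ extends to a local isometry $N\to N'$ \cite[Chapter VI, Section 6]{KN}.

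\begin{proof}[Proof of Corollary \ref{cor:global}]
By the last assertion of Proposition \ref{prop:normal}, $\pi_1(W)$ maps onto $\pi_1(V)$, and hence onto $\pi_1(M)$. So $W$ has connected preimage $\widetilde W$ under the universal covering $p:\widetilde M\to M$. Given $\phi\in\Isom(W,g|_W)$, extend $\phi\circ p|_{\widetilde W}$ to a local isometry $\widetilde M\to M$.

A local isometry of a connected manifold is determined by its restriction to any nonempty open set. Our extension is invariant under deck transformations on $\widetilde W$, hence everywhere, and so descends to a local isometry $\bar\phi:M\to M$ extending $\phi$. For the same reason, $\phi\mapsto\bar\phi$ respects composition and the identity. Each $\bar\phi$ is therefore invertible, and $\phi\mapsto\bar\phi$ embeds $\Isom(W,g|_W)\cong\Isom(\Sigma,g_\Sigma)$ in $\Isom(M,g)$.
\end{proof}

\end{document}
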